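\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\mO}{\mathcal O}\newcommand{\mK}{\mathcal K}\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}\newcommand{\mC}{\mathcal C}\newcommand{\mX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mainprob}[mainthm]{Problem}
\newtheorem{maindef}[mainthm]{Definition}
\numberwithin{equation}{section}
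\title{Somekawa $K$-groups with a toric factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_r$ be semi-abelian varieties over a $p$-adic field $k$, with $r\ge2$. We prove that the Somekawa group $K(k;G_1,\dots,G_r)$ is the direct sum of a finite group and a divisible group whenever one of the $G_i$ is a torus, or an abelian variety with split totally multiplicative reduction. The torus may be wildly ramified, and the remaining factors are arbitrary. This applies to the higher Chow groups of zero-cycles on products of pointed curves with arbitrary reduction.

One ingredient concerns all smooth varieties: integral points over fields of bounded ramification index are equivalent to combinations of points of bounded degree.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study the structure of the Milnor $K$-groups attached to semi-abelian varieties over a $p$-adic field, allowing wild ramification.

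Throughout, $k$ is a finite extension of $\Q_p$, with ring of integers $\mO_k$, uniformizer $\pi$ and residue field $\F_q$. Algebraic extensions of $k$ are taken inside a fixed closure $\bar k$, whose valuation is normalized by $v(\pi)=1$. For such an extension $L$ we put $\Gamma_L=\Gal(\bar k/L)$, and if $L/k$ is finite we write $e_L$ for its ramification index. The unramified extension of degree $n$ is $k_n$, and $k^{\ur}=\bigcup k_n$.

Somekawa \cite{Som} attaches to semi-abelian varieties $G_1,\dots,G_r$ over $k$ a group $K(k;G_1,\dots,G_r)$, which is Milnor's $K_r(k)$ when every $G_i$ is $\mathbb G_m$. Raskind and Spiess \cite{RS} showed that the Albanese kernel of a product of pointed curves is a direct sum of such groups, formed from two or more Jacobians. The Albanese kernel of a smooth projective $k$-variety is conjectured to be the direct sum of a finite group and a divisible group \cite{CT,RS}. This leads to the following problem.

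\begin{mainprob}\label{prob}
For $r\ge2$, is $K(k;G_1,\dots,G_r)$ the direct sum of a finite group and a divisible group?
\end{mainprob}

For $K(k;\mathbb G_m,J)$ with $J$ a Jacobian, this belongs to the class field theory of curves of Bloch and Saito \cite{Sai}. Raskind and Spiess treat abelian varieties with split semi-ordinary reduction. Further cases are due to Yamazaki for products of Mumford curves \cite{Y1} and for the class field theory of products of split semistable curves \cite{Y2}, and to Gazaki--Leal for certain products of elliptic curves \cite{GL}. Away from $p$ there are also the general finiteness theorems of Saito--Sato \cite{SS} and Kerz--Saito \cite{KS}. The difficulty in removing hypotheses on the reduction is that descent along an extension of degree divisible by $p$ controls the group only up to bounded exponent.

\subsection*{The finiteness theorem}

\begin{maindef}
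A semi-abelian variety $G$ over $k$ is \emph{of toric type} if there are a $k$-torus $T$ and a $\Gamma_k$-equivariant homomorphism $T(\bar k)\to G(\bar k)$ which is surjective on $L$-points for every finite $L/k$.
\end{maindef}

Every torus is of toric type. By uniformization, so is every abelian variety with split totally multiplicative reduction, and every Weil restriction of one.

\begin{mainthm}\label{thm:main}
Let $G_1,\dots,G_r$ be semi-abelian varieties over $k$, with $r\ge 2$, and let $\mK=K(k;G_1,\dots,G_r)$.
\begin{enumerate}
\item The order of $\mK/m\mK$ is bounded as $m$ ranges over the positive integers prime to $p$.
\item If $G_1$ is of toric type, then $\mK$ is the direct sum of a finite group and a divisible group.
\end{enumerate}
\end{mainthm}

Thus Problem~\ref{prob} has a positive answer in the presence of one toric factor, whatever the other factors are. We do not settle the problem in general. When no factor is of toric type, our method does not give the $p$-primary part.

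\begin{maincor}\label{cor:main}
Let $X=C_1\times\dots\times C_d$ be a product of smooth projective connected curves, each with a $k$-point. The following groups are direct sums of a finite group and a divisible group:
\begin{enumerate}
\item the kernel of the norm $CH^{d+1}(X,1)\to k^\times$, and $CH^{d+s}(X,s)$ for $s\ge2$;
\item the Albanese kernel of $X$, if all but at most one of the Jacobians are of toric type.
\end{enumerate}
\end{maincor}

\subsection*{Zero-cycles of bounded ramification}

The proof first bounds the ramification index of the fields needed to generate $\mK$ modulo divisible elements, and then bounds their residue degree. The second step has nothing to do with groups. Let $H_0^S$ denote Suslin homology in degree zero.

\begin{mainthm}\label{thm:bounded}
Let $\mX$ be an affine $\mO_k$-scheme of finite type with smooth generic fiber, and let $e\ge1$. There is an integer $B$ such that, for every finite $L/k$ with $e_L\le e$, the class in $H_0^S(\mX_k)$ of any point of $\mX(\mO_L)$ is an integral combination of closed points of degree at most $B$.
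\end{mainthm}

We join a point of large degree $n$ to points of degree $O(\log n)$ along a curve of controlled genus. This idea is taken from Deligne's finiteness theorem over finite fields \cite{EK}; here it is carried out on a curve over $\mO_k$.

For the first step, local duality for the torus turns a character of $\mK$ into a natural map from $\prod_{i\ge2}G_i(L)$ to a Galois cohomology group of $L$. We evaluate this map over ramified $\Z_p$-extensions. There the cohomology of formal groups vanishes, by the method of Tate \cite{Tate} and Coates--Greenberg \cite{CG}. Such towers can be chosen disjoint from any given finite extension, so no information is lost.

\subsection*{Mackey products}

The finiteness proof in \cite{RS} applies to the Mackey product, the larger group obtained by omitting the reciprocity relation. We use reciprocity, through Theorem~\ref{thm:bounded}. Any solution of Problem~\ref{prob} must use it: we show in Proposition~\ref{prop:mackey} that the Mackey square of a semistable elliptic curve over $\Q_2$ can be infinite modulo $2$.

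\section{Preliminaries}

In this section we recall what we need about symbols and uniformization, and prove a lifting property over towers.

\subsection{Symbols and Suslin homology}

The group $\mK=K(k;G_1,\dots,G_r)$ is generated by symbols $\{x_1,\dots,x_r\}_L$, where $L/k$ is finite and $x_i\in G_i(L)$. Symbols are additive in each entry. For any $k$-embedding $L\to L'$ they satisfy the projection formula
\begin{equation}\label{eq:proj}
\{x_1,\dots,N_{L'/L}\,x_i',\dots,x_r\}_L=\{x_1,\dots,x_i',\dots,x_r\}_{L'}.
\end{equation}
These relations define the Mackey product. The group $\mK$ is its quotient by Weil reciprocity, which we use only in the following form.

For a smooth $k$-scheme $X$, the group $H_0^S(X)$ is a quotient of the group of zero-cycles and is covariant for finite correspondences. If $X$ is a curve, then $\dv(f)=0$ in $H_0^S(X)$ for any rational function $f$ equal to $1$ at the points at infinity. The class of an $L$-point means the pushforward of $[\spec L]$. Kahn and Yamazaki \cite[Theorem 1.5]{KY} identify $\mK$ with $\Hom(\Z,G_1\otimes\dots\otimes G_r)$ in Voevodsky's category of effective motives. The tautological maps $M(G_i)\to G_i$ therefore give a homomorphism
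\begin{equation}\label{eq:suslin}
H_0^S(G_1\times\dots\times G_r)\longrightarrow\mK
\end{equation}
which sends the class of an $L$-point $(x_1,\dots,x_r)$ to $\{x_1,\dots,x_r\}_L$.

\subsection{Uniformization}

Let $G$ be one of the $G_i$. By \cite[\S4.2]{Ray}, there is a finite Galois extension $k'/k$ over which $G$ is, as a rigid group, a quotient $E/\Lambda$. Here $\Lambda$ is a constant lattice, and $E$ is the generic fiber of an extension $\mathcal E$ of an abelian scheme $\mathcal B$ over $\mO_{k'}$ by a split torus $S$. These data are functorial, so they inherit descent data to $k$, and all the maps below are $\Gamma_k$-equivariant.

Put $X_*=\Hom(\mathbb G_m,S)$ and $V=X_*\otimes\Q$. The valuation on $S(\bar k)$ extends to a homomorphism
\[
\val:E(\bar k)\longrightarrow V
\]
with kernel $\mathcal E(\mO_{\bar k})$, and $\val$ is injective on $\Lambda$. For finite $L\supset k'$ we have $G(L)=E(L)/\Lambda$ and $\val E(L)=e_L^{-1}X_*$. For $\xi\in X_*$ and $a\in\bar k^\times$, we also write $\xi(a)$ for the resulting point of $G(\bar k)$.

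Let $W=\ker(\mathcal E(\mO_{\bar k})\to\mathcal E(\bar\F_q))$, viewed as a subgroup of $G(\bar k)$, and put $W(L)=W^{\Gamma_L}$. This is the group of points of a formal group of finite height over $\mO_{k'}$. In particular $W$ is a divisible $\Z_{(p)}$-module.

We choose one field $k'$ for all the $G_i$, and use a subscript $i$ on the objects above when needed. If $G_1$ is of toric type, we also require $k'$ to split the torus $T$. Put $g=[k':k]$, and fix a finite Galois extension $N_0/k$ containing $k'$ and a $g$-th root of a uniformizer of $k'$. Then $g^{-1}\val\Lambda\subset e_{N_0}^{-1}X_*$. Since $\mathcal E$ is smooth,
\begin{equation}\label{eq:rep}
\val^{-1}(e_{N_0}^{-1}X_*)=E(N_0k^{\ur})+W.
\end{equation}

Write $A_{(\ell)}=A\otimes\Z_{(\ell)}$ for an abelian group $A$ and a prime $\ell$. Define $D$ by the exact sequence
\begin{equation}\label{eq:D}
0\longrightarrow W\longrightarrow G(\bar k)_{(p)}\longrightarrow D\longrightarrow0.
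\end{equation}
As $S(\bar\F_q)$ is a torsion group without $p$-torsion, we have $D=(\mathcal B(\bar\F_q)[p^\infty]\oplus V)/\Lambda_{(p)}$. Hence $D$ is divisible, and $\Gamma_k$ acts on it through
\[
\Delta=\Gal(k'k^{\ur}/k).
\]
Let $H_L$ be the image of $\Gamma_L$ in $\Delta$. For an open subgroup $H\subset\Delta$, put $\overline D(H)=\operatorname{coker}(V^H\to D^H)$.

\begin{lemma}\label{lem:D}
The group $\overline D(H)$ is finite. Each of its elements has a representative in $D^H$ which lifts to $G(N_0k^{\ur})_{(p)}$.
\end{lemma}

\begin{proof}
The module $D$ is an extension of $\Phi=V/\val\Lambda_{(p)}$ by $\mathcal B(\bar\F_q)[p^\infty]$, and the latter has finitely many $H$-invariants. The cokernel of $V^H\to\Phi^H$ embeds in $H^1(H,\Lambda_{(p)})$, which is finite and killed by $g$. This proves finiteness. The image of $V^H$ in $\Phi^H$ is divisible, so it has a complement killed by $g$. Thus every class has a representative whose image in $\Phi$ is killed by $g$, and \eqref{eq:rep} applies to it.
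\end{proof}

\subsection{Towers}

A \emph{tower} is a totally ramified $\Z_p$-extension $\mM=\bigcup_jM_j$ of a finite extension $M_0$ of $k$. Let $N/k$ be finite Galois. We say that $\mM$ \emph{avoids} $N$ if $\Gamma_{\mM}\to\Gal(Nk^{\ur}/k)$ is surjective. In that case $\Gamma_{L\mM}\to\Gal(Nk^{\ur}/L)$ is surjective for every $L\subset Nk^{\ur}$.

\begin{lemma}\label{lem:tower}
Every finite Galois extension $N/k$ is avoided by some tower.
\end{lemma}

\begin{proof}
Let $M_0/k$ be totally ramified of prime degree $\ell>[N:k]+1$. It is linearly disjoint from $Nk^{\ur}$. By local class field theory, $\Gamma_{M_0}$ has a quotient $\Z_p^{\ell}$. On the other hand, $\Hom(\Gal(Nk^{\ur}/k),\F_p)$ has dimension less than $\ell$. So some $\Z_p$-extension of $M_0$ has first layer not contained in $M_0Nk^{\ur}$. This extension is totally ramified and avoids $N$.
\end{proof}

The next lemma is a version of \cite[Theorem 3.1]{CG} which allows descent data and is uniform in the unramified direction.

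\begin{lemma}\label{lem:cocycle}
Let $\mM$ be a tower and let $N\supset k'$ be finite Galois over $k$. There is an index $j$ with the following property. For every $n$ and every field $k\subset F\subset Nk_n$, the map
\[
H^1(\Gal(Nk_n/F),W(Nk_n))\longrightarrow H^1(FM_j,W)
\]
is zero.
\end{lemma}

\begin{proof}
Put $a=1/e_N$ and $\epsilon=a/4$. The valuation of the different of $NM_j/M_j$ tends to $0$ by \cite[\S3.2]{Tate}. Choose $j$ for which it is at most $\epsilon$, and put $F'=Nk_nM_j$. The different of $F'/FM_j$ also has valuation at most $\epsilon$. So there is $\theta\in\mO_{F'}$ whose trace $t$ to $FM_j$ satisfies $v(t)\le\epsilon$.

Choose coordinates on the formal group. Each $\sigma\in\Gal(F'/FM_j)$ acts on $W(F')$ by applying $\sigma$ to the coordinates and then applying integral power series without constant term. Hence, on points of valuation at least $b$, the group law is additive and the action is semilinear, up to errors of valuation at least $2b$.

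Let $(c_\sigma)$ be a cocycle of $\Gal(F'/FM_j)$ whose values have valuation at least $b\ge a$. In coordinates, set
\[
w=-t^{-1}\sum_\sigma\sigma(\theta)c_\sigma .
\]
Then $v(w)\ge b-\epsilon$. The cocycle identity gives $\tau w-w=c_\tau$ up to an error of valuation at least $2b-2\epsilon\ge3b/2$. We may therefore subtract a coboundary and repeat. The corrections converge in the complete field $F'$, so $(c_\sigma)$ is a coboundary. Finally, all points of $W(Nk_n)$ have valuation at least $a$.
\end{proof}

\begin{corollary}\label{cor:lift}
\begin{enumerate}
\item If $\mL$ contains a tower, then $G(\mL)_{(p)}\to D^{\Gamma_\mL}$ is surjective, and the Kummer map $W(\mL)/p^s\to H^1(\mL,W[p^s])$ is bijective. For any finite extension $\mL'/\mL$, the norm $W(\mL')/p^s\to W(\mL)/p^s$ is surjective.
\item There is an integer $e$ with the following property. For each open $H\subset\Delta$ there is a finite $L/k$ with $e_L\le e$ and $H_L=H$, such that $G_i(L)_{(p)}\to\overline D_i(H)$ is surjective for all $i$.
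\end{enumerate}
\end{corollary}

\begin{proof}
Every class in $H^1(\mL,W)$ is defined at a finite level, so this group vanishes by Lemma~\ref{lem:cocycle}. This gives the first two claims of (1). Since $p^\infty$ divides $[\mL:k]$, we have $\operatorname{cd}_p\mL\le1$. Corestriction is therefore surjective on $H^1$, which gives the third.

For (2), fix a tower $\mM$ avoiding $k'$. Take $j$ as in Lemma~\ref{lem:cocycle} for $N=N_0$ and all the $G_i$. Let $F$ be the fixed field of $H$ and put $L=FM_j$. Then $H_L=H$ and $e_L\le[k'M_j:k]$. By Lemma~\ref{lem:D}, a class in $\overline D_i(H)$ comes from some $z\in G_i(N_0k_n)_{(p)}$ with $\sigma z-z\in W_i$ for all $\sigma\in\Gamma_F$. On $\Gamma_L$ this cocycle is the coboundary of some $w\in W_i$, and $z-w$ is the required lift.
\end{proof}

\section{Zero-cycles of bounded ramification}

In this section we prove Theorem~\ref{thm:bounded} and translate it into a statement on symbols.

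\subsection{Relative curves}

By an \emph{unramified point} of degree $m$ of an $\mO_k$-scheme we mean a closed subscheme isomorphic to $\spec\mO_{k_m}$.

\begin{proposition}\label{prop:curve}
For every $c$ there is a constant $c_1$ with the following property. Let $P,h\in\mO_k[s,y]$ have total degree at most $R$, where $R\ge2$, and let $P$ be monic of degree at most $c$ in $y$. Suppose that
\[
\mC^\circ=\spec\mO_k[s,y,1/h]/(P)
\]
is \'etale over $\spec\mO_k[s]$. Then every unramified point $x$ of $\mC^\circ$ is, in $H_0^S(\mC^\circ_k)$, an integral combination of unramified points of degree at most $c_1\log R$.
\end{proposition}

\begin{proof}
Replace $\mC^\circ$ by the connected component containing $x$, and remove the components of its special fiber that do not meet $x$. Let $U$ be the remaining special fiber. Let $C$ and $\widetilde Y$ be the smooth compactifications of $\mC^\circ_k$ and $U$. Their genera and the degrees of $C\setminus\mC_k^\circ$ and $\widetilde Y\setminus U$ are $O(R^2)$. The constant field $\F_{q'}$ of $\widetilde Y$ has degree at most $c$ over $\F_q$.

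\emph{Step 1: a model.} The normalization of $\mathbb P^1_{\mO_k}$ in $k(C)$ contains $\mC^\circ$ as an open subscheme. Since $\mO_k$ is henselian, we can contract all components of its special fiber except the closure of $U$ \cite[6.7, Proposition 4]{BLR}. We get a proper normal model $\mC\supset\mC^\circ$. Its special fiber $Y$ is irreducible, generically reduced and without embedded points, so it is integral. Let $\nu:\widetilde Y\to Y$ be the normalization. As $\chi(\mO_Y)=\chi(\mO_C)$, the dimension $\delta$ of $\nu_*\mO_{\widetilde Y}/\mO_Y$ over $\F_q$ is $O(R^2)$.

Let $Z\subset\mC$ be the closure of the reduced scheme $C\setminus\mC_k^\circ$. It is finite flat over $\mO_k$ and disjoint from $\mC^\circ$. Let $\mathcal I$ be its ideal and put $I=\mathcal I/\pi\mathcal I\subset\mO_Y$. The conductor $\mathfrak c$ of $\nu$ has colength at most $2\delta$ in $\nu_*\mO_{\widetilde Y}$. So $\mathfrak cI\subset I$ is an ideal of $\nu_*\mO_{\widetilde Y}$ of colength $O(R^2)$. Hence there is an effective divisor $\fm$ with support $\widetilde Y\setminus U$ such that
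\[
\nu_*\mO_{\widetilde Y}(-\fm)\subset I,\qquad\deg\fm=O(R^2).
\]

\emph{Step 2: a relation on the special fiber.} By Weil's bounds, $\#U(\F_{q'^j})=q'^j+O(R^2q'^{j/2})$. If a finite order character of the ray class group modulo $\fm$ does not factor through the degree, then its character sum over $U(\F_{q'^j})$ is $O(R^2q'^{j/2})$. Apply these bounds to two consecutive values of $j$ for which $q'^{j/2}$ exceeds a large constant times $R^2$. For a suitable $c_1$, the set $\Sigma$ of closed points of $U$ of degree at most $c_1\log R$ then has the following properties:
\begin{enumerate}
\item[(a)] $\Sigma$ generates the ray class group modulo $\fm$;
\item[(b)] the divisor $\bar A=\sum_{z\in\Sigma}z$ has degree greater than $\deg\fm-2\chi(\mO_{\widetilde Y})$.
\end{enumerate}
Indeed, the subgroup generated by $\Sigma$ contains an element of degree one over $\F_{q'}$, so it has finite index. A character of the quotient factors through the degree by the bounds above, so it is trivial. This gives (a), and (b) follows from the point count.

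Lift each $z\in\Sigma$ to an unramified point $x_z$ of $\mC^\circ$. By (a), there are integers $n_z$ and a function $\bar f\equiv1\bmod\fm$ such that the Cartier divisor $A'=x+\sum n_zx_z$ on $\mC$ satisfies
\[
A'|_Y+\dv\bar f=\bar A .
\]
At the points of $Y\setminus U$, the function $\bar f$ is a unit of $\mO_Y$ lying in $1+I$. So $\bar f$ is a section of $\mO(A')|_Y$ with zero scheme $\bar A$, and it equals $1$ on $Z\cap Y$.

\emph{Step 3: lifting the relation.} The sheaf $I(\bar A)$ contains $\nu_*\mO_{\widetilde Y}(\bar A-\fm)$ with quotient of finite length. So $H^1(Y,I(\bar A))=0$ by (b). Hence $H^1(\mC,\mathcal I(A'))=0$, and every section of $\mathcal I(A')/\pi$ lifts. First choose a section of $\mO(A')$ equal to $1$ on $Z$, and then correct it by a section of $\mathcal I(A')$. This produces a section $f$ of $\mO(A')$ which equals $1$ on $Z$ and reduces to $\bar f$.

The zero scheme $A$ of $f$ is finite flat over $\mO_k$, with reduced special fiber $\bar A$. It is therefore a sum of unramified points of $\mC^\circ$ of degree at most $c_1\log R$. Since $A-A'=\dv f$ vanishes in $H_0^S(\mC_k^\circ)$, we get $[x]=[A]-\sum n_z[x_z]$.
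\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
First let $e=1$. N\'eron's smoothening \cite[3.1, Corollary 4]{BLR} gives a smooth model of finite type with the same $\mO_{k_n}$-points as $\mX$ for all $n$. This model is covered by finitely many open subschemes
\[
\mathcal U=\spec\mO_k[t_1,\dots,t_d,y,1/h]/(P)
\]
which are \'etale over $\spec\mO_k[t_1,\dots,t_d]$, with $P$ monic in $y$. It suffices to treat one of them. Let $c$ bound the degrees of $P$ and $h$.

Let $x\in\mathcal U(\mO_{k_n})$. Write $\mO_{k_n}=\mO_k[\theta]$ and $t_i(x)=a_i(\theta)$, where $a_i\in\mO_k[s]$ has degree less than $n$. Let $\mC^\circ$ be the pullback of $\mathcal U$ along $(a_1,\dots,a_d):\mathbb A^1\to\mathbb A^d$. It satisfies the hypotheses of Proposition~\ref{prop:curve} with $R=cn$, and $(\theta,x)$ is an unramified point of it. So $[x]$ is a combination of classes of points of $\mathcal U(\mO_{k_m})$ with $m\le c_1\log(cn)$. This bound is less than $n$ for large $n$, and we conclude by induction.

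In general we may assume $e_L=e$. Write $\mO_L=\mO_{k_n}[t]/(Q_L)$, where $Q_L$ is an Eisenstein polynomial of degree $e$. Its discriminant has valuation at most $b=e-1+e\,v(e)$. Let $\mathcal S$ be the affine $\mO_k$-scheme of pairs $(Q,w)$, where $Q$ is monic of degree $e$ and $w\cdot\operatorname{disc}Q=\pi^b$. Let $\mathcal S'\to\mathcal S$ be the finite free cover defined by $Q(t)=0$. The scheme $\mathcal S_k$ is smooth and $\mathcal S_k'$ is \'etale over it. So the Weil restriction
\[
\mathcal Z=\operatorname{Res}_{\mathcal S'/\mathcal S}(\mX\times\mathcal S')
\]
is affine of finite type with smooth generic fiber. The scheme $\mathcal Z_k\times_{\mathcal S_k}\mathcal S_k'$ defines a finite correspondence of degree $e$ from $\mathcal Z_k$ to $\mX_k$. Every $x\in\mX(\mO_L)$ gives a point of $\mathcal Z(\mO_{k_n})$ whose class maps to $[x]$. Now apply the first case to $\mathcal Z$.
\end{proof}

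\begin{corollary}\label{cor:symbols}
For every $e$ there is a finite set $\mathcal F$ of finite extensions of $k$ with the following property. Every symbol over a field $L$ with $e_L\le e$ lies in the subgroup of $\mK$ generated by the symbols over fields in $\mathcal F$.
\end{corollary}

\begin{proof}
Let $G$ be one of the $G_i$, and let $\rho:G(\bar k)\to V/\Q\val\Lambda$ be induced by $\val$. If $e_L\le e$, then $\rho(G(L))$ lies in a fixed Galois stable lattice. More precisely, it lies in the invariants of $\Gamma'=\Gal(k'/L\cap k')$ in this lattice. It contains the $\Gamma'$-norms of $\rho(G(k'))$, which have finite index in those invariants. So only finitely many groups occur as $\rho(G(L))$. Hence there is a finite set $\Omega$ such that each $G(L)$ is generated by its points in $\rho^{-1}(\Omega)$.

The points of $\rho^{-1}(\Omega)$ lift to points of $E$ with bounded valuation. They therefore lie in a quasi-compact rigid subspace of $G$. Such a subspace is covered by the integral points of finitely many affine models of affine open subsets of $G$. By multilinearity, we need only consider symbols coming from integral points of products of these models. Apply Theorem~\ref{thm:bounded} and \eqref{eq:suslin}, noting that $k$ has finitely many extensions of bounded degree.
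\end{proof}

\section{Characters of order prime to $p$}

In this section we prove part (1) of Theorem~\ref{thm:main}. For a finite extension $L/k$, choose a uniformizer $\varpi$ and put $L_0=L\cap N_0k^{\ur}$. Any $\xi\in X_*^{\Gamma_L}$ is fixed by $\Gamma_{L_0}$, so $a\mapsto\xi(a)$ commutes with norms between extensions of $L_0$.

\begin{lemma}\label{lem:tame}
For a prime $\ell\ne p$, the $\Z_{(\ell)}$-module $G(L)_{(\ell)}$ is generated by $W(L)$, by $G(L_0)$, and by the points $\xi(\varpi)$ with $\xi\in X_*^{\Gamma_L}$.
\end{lemma}

\begin{proof}
Let $y\in G(L)$, and let $u$ be the valuation of a lift of $y$ to $E(Lk')$. Then $u$ is $\Gamma_L$-invariant modulo $\val\Lambda$. Averaging gives
\begin{equation}\label{eq:average}
u=u_0+u_1,\qquad u_0\in V^{\Gamma_L},\quad u_1\in g^{-1}\val\Lambda.
\end{equation}
The Sylow $\ell$-subgroups of inertia are procyclic and $k'/k$ is Galois. So $v_\ell(e_{Lk'})$ is the maximum of $v_\ell(e_L)$ and $v_\ell(e_{k'})$. If $v_\ell(e_L)\le v_\ell(e_{N_0})$, then $u\in e_{N_0}^{-1}(X_*)_{(\ell)}$. Otherwise $u$ and $u_1$ both lie in $e_L^{-1}(X_*)_{(\ell)}$, and hence so does $u_0$.

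In either case, after multiplying $y$ by an integer prime to $\ell$ and subtracting some $\xi(\varpi)$, we may assume $u\in e_{N_0}^{-1}X_*$. By \eqref{eq:rep}, the class of $y$ in $G(\bar k)/W$ is then fixed by $\Gamma_{N_0k^{\ur}}$ as well as by $\Gamma_L$. So it is fixed by $\Gamma_{L_0}$. The group $H^1(L_0,W)$ is $p$-primary, so $p^ay\in G(L_0)+W(L)$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We show that $\mK$ has finitely many characters of finite order prime to $p$. Let $\varphi:\mK\to\Q/\Z$ be killed by an integer $m$ prime to $p$. It vanishes on symbols with an entry in the $m$-divisible group $W_i(L)$. The element $(-1)^{m-1}\varpi$ is a norm from $L(\varpi^{1/m})$, where $\varpi$ is an $m$-th power. So \eqref{eq:proj} gives
\begin{equation}\label{eq:steinberg}
\varphi\{\dots,\xi((-1)^{m-1}\varpi),\dots,\xi'(\varpi),\dots\}_L=0.
\end{equation}

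Suppose that $\varphi$ has $\ell$-power order, and expand a symbol over $L$ using Lemma~\ref{lem:tame}. Since $\xi(-1)$ is defined over $L_0$, the identity \eqref{eq:steinberg} reduces us to terms with at most one entry not defined over $L_0$. By \eqref{eq:proj}, these terms are symbols over $L_0$, and $e_{L_0}\le e_{N_0}$. Now apply this to each primary component of a general $\varphi$. By Corollary~\ref{cor:symbols}, $\varphi$ is determined by its values on symbols over a fixed finite set of fields.

Let $L$ be one of these fields. The group $G_i(L)/W_i(L)$ is finitely generated. By \eqref{eq:average} and the finiteness of the residue field of $Lk'$, the points $\xi(\varpi^2)$ form a subgroup of finite index in it. By \eqref{eq:steinberg}, $\varphi$ kills every symbol with two entries of this form. As $r\ge2$, the restriction of $\varphi$ to symbols over $L$ factors through a finite group independent of $\varphi$.
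\end{proof}

\section{Characters of $p$-power order}

In this section $G_1$ is of toric type, with torus $T$. Let $\mK^*$ be the group of characters $\mK\to\Q_p/\Z_p$ of finite order. Our goal is to show that $\mK^*$ is finite.

\subsection{The dual of a character}

Put $J=X^*(T)\otimes\Q_p/\Z_p$. Tate's local duality for tori \cite[II.5.8]{Serre} identifies $H^1(L,J)=H^2(L,X^*(T))[p^\infty]$ with the group of characters of $T(L)$ of $p$-power order. Under this duality, restriction is adjoint to the norm and corestriction is adjoint to the inclusion.

Let $\varphi\in\mK^*$ be killed by $p^s$. For $y=(y_2,\dots,y_r)\in\prod_{i\ge2}G_i(L)$, let
\[
\chi(y)\in H^1(L,J)
\]
correspond to the character $x\mapsto\varphi\{x,y_2,\dots,y_r\}_L$ of $T(L)$. The map $\chi$ is additive in each entry and is killed by $p^s$. By \eqref{eq:proj}, it commutes with restriction along $k$-embeddings, and it takes a norm in one entry to corestriction. It determines $\varphi$, because $T(L)\to G_1(L)$ is surjective. We extend $\chi$ to entries in $G_i(L)_{(p)}$, and by direct limits to infinite algebraic extensions.

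Call an algebraic extension of $k$ \emph{admissible} if it contains a tower and lies in a Galois extension of $k$ whose group is a $p$-adic Lie group. Towers are admissible, and so are finite extensions and composita of admissible fields.

\begin{lemma}\label{lem:free}
If $\mL$ is admissible, then $H^1(\mL,\Z/p^s)$ is a free $\Z/p^s$-module. If $\mL'\supset\mL$ is also admissible, then some element of $H^1(\mL,\Z/p^s)$ still has order $p^s$ over $\mL'$.
\end{lemma}

\begin{proof}
Since $\operatorname{cd}_p\mL\le1$, the maximal pro-$p$ quotient of $\Gamma_\mL$ is free. This gives the first claim. For a finite subextension $L\subset\mL$, we have $\dim H^1(L,\F_p)>[L:\Q_p]$. Closed subgroups of a compact $p$-adic Lie group have a bounded number of generators. So the kernel of $H^1(L,\F_p)\to H^1(\mL',\F_p)$ has dimension bounded independently of $L$. Hence some class in $H^1(\mL,\F_p)$ is nonzero over $\mL'$, and any lift of it to $\Z/p^s$ will do.
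\end{proof}

\begin{proposition}\label{prop:formal}
There is a subgroup $\mK^*_0\subset\mK^*$ of finite index with the following property. Let $\varphi\in\mK_0^*$, and let $y$ be defined over an admissible field $\mL$. If $y_i\in W_i(\mL)$ for some $i$, then $\chi(y)=0$ in $H^1(\mL,J)$.
\end{proposition}

\begin{proof}
By symmetry take $i=2$, and write $W=W_2$ and $y'=(y_3,\dots,y_r)$. First suppose that $\mL$ contains $k'(W[p^s])$. By Corollary~\ref{cor:lift}(1),
\[
W(\mL)/p^s=\Hom(\Gamma_\mL,W[p^s]).
\]
Fix $m\in W[p^s]$. For $\psi\in H^1(\mL,\Z/p^s)$, the point corresponding to $\psi\cdot m$ becomes divisible by $p^s$ over the fixed field of $\ker\psi$. So the homomorphism $\chi(\psi\cdot m,y'):\Gamma_\mL\to J[p^s]$ vanishes on $\ker\psi$. In a basis of $J[p^s]$, each of its coordinates is therefore a multiple of $\psi$.

An endomorphism of a free $\Z/p^s$-module which preserves every cyclic submodule is a scalar. Hence there is a unique homomorphism $\lambda_{y'}:W[p^s]\to J$ such that
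\begin{equation}\label{eq:lambda}
\chi(c,y')=\lambda_{y'}\circ c\qquad\text{for all }c\in\Hom(\Gamma_\mL,W[p^s]).
\end{equation}
By Lemma~\ref{lem:free}, $\lambda_{y'}$ does not change when $\mL$ is enlarged. Passing to composita shows that it is independent of $\mL$.

If $r\ge3$, then $\lambda_{y'}$ is an additive function of $y_3$ in the divisible group $G_3(\bar k)$, and it is killed by $p^s$. So it vanishes, and we put $\mK_0^*=\mK^*$.

If $r=2$, then $\lambda$ is $\Gamma_k$-equivariant by uniqueness. Its composite with $T_pW\to W[p^s]$ is independent of $s$. We obtain a homomorphism
\[
\mK^*\longrightarrow\Hom_{\Gamma_k}(T_pW,J),
\]
and we let $\mK_0^*$ be its kernel. Now $T_pW$ is the Tate module of a connected $p$-divisible group over $\mO_{k'}$. By the full faithfulness of the Tate module \cite[Theorem 4]{Tate}, we have $\Hom_{\Gamma_{k'}}(T_pW,\Z_p)=0$. So the $\Gamma_{k'}$-coinvariants of $T_pW$ are finite, and hence so is $\Hom_{\Gamma_k}(T_pW,J)$.

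For $\varphi\in\mK_0^*$, the identity \eqref{eq:lambda} proves the assertion when $\mL\supset k'(W[p^s])$. For general $\mL$, put $\mL'=\mL k'(W[p^s])$. By Corollary~\ref{cor:lift}(1), $y_2$ is congruent modulo $p^s$ to the norm of some $w\in W(\mL')$. Then $\chi(y)$ is the corestriction of $\chi(w,y')=0$.
\end{proof}

\subsection{Independence of the field}

Since $\Gamma_{k'}$ acts trivially on $J$, inflation identifies $H^1(H_L,J)$ with the subgroup of classes in $H^1(L,J)$ which vanish over $Lk'k^{\ur}$.

\begin{proposition}\label{prop:independent}
Let $\varphi\in\mK_0^*$, let $L/k$ be finite, and let $y\in\prod_{i\ge2}G_i(L)_{(p)}$.
\begin{enumerate}
\item The class $\chi(y)$ lies in $H^1(H_L,J)$.
\item As an element of this group, it depends only on $H_L$ and on the images of the $y_i$ in $\overline D_i(H_L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a consequence of Proposition~\ref{prop:formal}. Suppose that $\mL$ is admissible and that the image of some $y_i$ lies in $p^sD_i^{\Gamma_\mL}$. Then $y_i\in W_i(\mL)+p^sG_i(\mL)_{(p)}$ by \eqref{eq:D} and Corollary~\ref{cor:lift}(1). Hence $\chi(y)$ vanishes over $\mL$.

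(1) Choose a finite Galois extension $N/k$ containing $Lk'$ over which $\chi(y)$ vanishes, and a tower $\mM$ avoiding $N$. Since $D_2$ is divisible, the image of $y_2$ is $p^s\delta$ for some $\delta\in D_2$. This $\delta$ is fixed by $\Gamma_{k'k_n}$ for some $n$. Put $L_1=Lk'k_n$. By the observation above, $\chi(y)$ vanishes over $L_1\mM$. The restriction of $\chi(y)$ to $\Gamma_{L_1}$ is a homomorphism factoring through $\Gal(Nk^{\ur}/L_1)$, and $\Gamma_{L_1\mM}$ surjects onto this group. So $\chi(y)$ vanishes over $L_1$.

(2) Let $(L',y')$ be a second pair with $H_{L'}=H_L=H$ and with the same images in the groups $\overline D_i(H)$. Let $F\subset L\cap L'$ be the fixed field of $H$, and let $\mM$ avoid the Galois closure of $LL'k'$. Each of $\Gamma_{F\mM}$, $\Gamma_{L\mM}$ and $\Gamma_{L'\mM}$ has image $H$ in $\Delta$.

By Corollary~\ref{cor:lift}(1), choose $z_i\in G_i(F\mM)_{(p)}$ with the same image in $D_i^H$ as $y_i$. The tuple $z$ is defined over some $FM_j$, so $\chi(z)\in H^1(H,J)$ by (1). The images in $D_i^H$ of $y_i-z_i$ and of $y_i'-z_i$ come from the divisible group $V_i^H$. By multilinearity and the initial observation, $\chi(y)=\chi(z)$ over $L\mM$ and $\chi(y')=\chi(z)$ over $L'\mM$. Inflation from $H^1(H,J)$ to either field is injective. So $\chi(y)=\chi(z)=\chi(y')$ in $H^1(H,J)$.
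\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $e$ as in Corollary~\ref{cor:lift}(2), and take $\mathcal F$ as in Corollary~\ref{cor:symbols} for this $e$. Suppose that $\varphi\in\mK_0^*$ vanishes on all symbols over fields in $\mathcal F$. Then $\chi$ vanishes over every finite $L/k$ with $e_L\le e$. By Corollary~\ref{cor:lift}(2), these fields realize every open $H\subset\Delta$ and every element of $\prod_{i\ge2}\overline D_i(H)$. So $\chi=0$ by Proposition~\ref{prop:independent}, and hence $\varphi=0$.

It follows that $\mK_0^*$ embeds in
\[
\prod_{L\in\mathcal F}\Hom\Big(\bigotimes_{i=2}^r\overline D_i(H_L),\,H^1(L,J)\Big),
\]
where each $\overline D_i(H_L)$ is to be replaced by the image of $G_i(L)_{(p)}$ in it. The tensor products are finite by Lemma~\ref{lem:D}, as $r\ge2$. The group $H^1(L,J)[p^a]$ is finite for every $a$. Thus $\mK_0^*$ is finite, and so is $\mK^*$.

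Together with part (1), this shows that the group of all finite order characters of $\mK$ is finite. Let $n$ be its exponent. Then $\mK/n\mK$ is finite, and $mn\mK=n\mK$ for all $m\ge1$. So $n\mK$ is divisible, and is therefore a direct summand.
\end{proof}

\section{Products of curves and Mackey products}

In this last section we deduce Corollary~\ref{cor:main} and give the example announced in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $J_i$ be the Jacobian of $C_i$. The rational point splits the zeroth homology sheaf of the motive of $C_i$ as $\Z\oplus J_i$. By \cite{KY}, or by \cite{RS} when $s=0$, we get
\[
CH^{d+s}(X,s)\cong\bigoplus_{I\subset\{1,\dots,d\}}K\big(k;(J_i)_{i\in I},\underbrace{\mathbb G_m,\dots,\mathbb G_m}_{s}\big).
\]
For $s=1$ the kernel of the norm is the sum over $I\ne\emptyset$. For $s=0$ the Albanese kernel is the sum over $|I|\ge2$. In each case of the corollary, every summand has at least two factors, one of which is of toric type. So Theorem~\ref{thm:main}(2) applies.
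\end{proof}

\begin{proposition}\label{prop:mackey}
Let $p=2$, and let $A$ be the unramified quadratic twist of the Tate curve with parameter $\pi$. The Mackey product of $A$ with itself over $k$ is infinite modulo $2$.
\end{proposition}

\begin{proof}
Write $f_L$ for the residue degree of $L/k$. If $f_L$ is odd, then
\[
A(L)=\{u\in(Lk_2)^\times: N_{Lk_2/L}\,u\in\pi^\Z\}/\pi^\Z .
\]
Define $\varepsilon_L:A(L)\to\F_2$ to be the exponent of $\pi$ in $N_{Lk_2/L}\,u$, taken modulo $2$. This map is nonzero exactly when $e_L$ is even. If $f_L$ is even, put $\varepsilon_L=0$.

Let $L\subset L'$. If $f_{L'}$ is odd, then $\varepsilon_{L'}$ extends $\varepsilon_L$, and $\varepsilon_L\circ N_{L'/L}=[L':L]\,\varepsilon_{L'}$. If $f_{L'}$ is even and $f_L$ is odd, then $\varepsilon_L\circ N_{L'/L}=0$. Indeed, the norm then factors through $A(Lk_2)\to A(L)$, which sends $u$ to $u/\bar u$, where $\bar u$ is the conjugate of $u$ over $L$.

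Let $\delta(L)=v(\mathfrak d_{L/k})-1+1/e_L$, where $\mathfrak d_{L/k}$ is the different. This number is unchanged by tame extensions of $L$, and so by extensions of odd degree. For $b\in\Q$, put $w_b(L)=1$ if $[L:k]\equiv2\bmod4$ and $\delta(L)=b$, and put $w_b(L)=0$ otherwise. If $e_L$ is even, then $w_b(L')\equiv[L':L]\,w_b(L)\bmod2$. It follows that
\[
\varphi_b\{x,y\}_L=w_b(L)\,\varepsilon_L(x)\,\varepsilon_L(y)
\]
satisfies \eqref{eq:proj}. So $\varphi_b$ is a character of the Mackey product.

For odd $m$, the Eisenstein polynomial $t^{2m}+\pi t+\pi$ defines a field $L$ with $\delta(L)=1/(2m)$. The character $\varphi_{1/(2m)}$ is nonzero on symbols over this field, and every other $\varphi_b$ vanishes on them. Hence the characters $\varphi_{1/(2m)}$ are linearly independent.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
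\bibitem{CG} J. Coates and R. Greenberg, Kummer theory for abelian varieties over local fields, \emph{Invent. Math.} 124 (1996).
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, L'arithm\'etique du groupe de Chow des z\'ero-cycles, \emph{J. Th\'eor. Nombres Bordeaux} 7 (1995).
\bibitem{EK} H. Esnault and M. Kerz, A finiteness theorem for Galois representations of function fields over finite fields (after Deligne), \emph{Acta Math. Vietnam.} 37 (2012).
\bibitem{GL} E. Gazaki and I. Leal, Zero cycles on a product of elliptic curves over a $p$-adic field, \emph{Int. Math. Res. Not.} (2022).
\bibitem{KY} B. Kahn and T. Yamazaki, Voevodsky's motives and Weil reciprocity, \emph{Duke Math. J.} 162 (2013).
\bibitem{KS} M. Kerz and S. Saito, Cohomological Hasse principle and motivic cohomology for arithmetic schemes, \emph{Publ. Math. IH\'ES} 115 (2012).
\bibitem{RS} W. Raskind and M. Spiess, Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields, \emph{Compositio Math.} 121 (2000).
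\bibitem{Ray} M. Raynaud, 1-motifs et monodromie g\'eom\'etrique, \emph{Ast\'erisque} 223 (1994).
\bibitem{Sai} S. Saito, Class field theory for curves over local fields, \emph{J. Number Theory} 21 (1985).
\bibitem{SS} S. Saito and K. Sato, A finiteness theorem for zero-cycles over $p$-adic fields, \emph{Ann. of Math.} 172 (2010).
\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{Som} M. Somekawa, On Milnor $K$-groups attached to semi-abelian varieties, \emph{$K$-Theory} 4 (1990).
\bibitem{Tate} J. Tate, $p$-divisible groups, in \emph{Proceedings of a Conference on Local Fields}, Springer, 1967.
\bibitem{Y1} T. Yamazaki, On Chow and Brauer groups of a product of Mumford curves, \emph{Math. Ann.} 333 (2005).
\bibitem{Y2} T. Yamazaki, Class field theory for a product of curves over a local field, \emph{Math. Z.} 261 (2009).
\end{thebibliography}

\end{document}
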